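# Growing without mistakes: defect-free polymorph selection by time-only protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a chemical potential prescribed in advance can steer four-patch discs into either of two polymorphs of equal bond energy, leaving no defects. We use a lattice version of the discs for which Whitelam and Tamblyn found selection protocols by machine learning. On a periodic substrate of side $L$, explicit protocols of polynomial duration cover the substrate with a perfect single crystal of the chosen polymorph, with probability at least $1-1/L$. No equilibrium condition gives the perfect open polymorph with probability above $1/2$. Selection rests on point defects that heal in one polymorph and persist in the other. We also show that a defect-free crystal of diameter of order $L$ can be grown, with probability bounded away from zero, in time $L(\ln L)^{O(1)}$, and that no time-only protocol can do this in time $o(L)$. The results are asymptotic and use a bond energy of order $\ln L$.

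---

The structure into which particles assemble depends on the history of their environment. Whitelam and Tamblyn [1] exploited this by evolving neural networks that set the temperature and chemical potential of simulated patchy discs. One of their discs forms two structures of equal energy, the kagome (3.6.3.6) tiling and a rhombic crystal [2]. The networks learned to favor either one, and did so faster than slow cooling. The products contained defects and grain boundaries, and networks that observed the system outperformed those that knew only the time.

Later work has raised the yields of such protocols. Trubiano and Hagan [3] optimized protocols for stable and metastable targets using Markov state models. Bupathy, Frenkel and Sastry [4] designed a mixture in which temperature protocols retrieve either of two 100-particle structures, with yields above 80%. Hollweger et al. [5] used optimal control to reach 97% yield of a metastable monolayer in a fitted growth model. These results are numerical, and do not say whether errors can be eliminated as the system grows. Guarantees of that kind exist for tile assembly: proofreading tiles [6] allow error-free growth from a seed row in nearly linear time [7]. They require each tile to be replaced by a block of specially designed tiles.

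In this paper we obtain such guarantees through the protocol alone, for a lattice version of the four-patch disc of Ref. [1]. We use one species of particle, with no template, no selective patches and no feedback. Several ingredients have precedents. Ref. [4] repeatedly melts an unwanted structure, and Ref. [8] alternates growth with erosion to keep a surface flat. Programming by attachment thresholds appears in Ref. [9]. Our threshold dynamics is a relative of bootstrap percolation [10], and we treat errors as sparse clusters in the manner of Ref. [11]. The new elements are the defect filters that distinguish the polymorphs, and the proofs of vanishing error and nearly optimal growth time.

In Section I we define the model. In Section II we determine, up to logarithms, the time needed to grow a defect-free crystal. In Section III we prove that either polymorph can be selected, and we conclude in Section IV. Sections S1–S3 contain the geometric parts of the proofs.

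## I. Stepwise protocols for four-patch discs

The substrate is the triangular lattice of integer points $x=(x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$, taken modulo an even number $L$. Distances are graph distances. A *line* of family $i$ is a set $x_i=\text{const}$.

A site is empty or holds a particle of type $k\in\{1,2,3\}$. Its four patches point along the two lines through the site whose families are not $k$. This is the disc of Ref. [1], with patch angles $\pi/3$ and $2\pi/3$, restricted to lattice positions and orientations. Neighbors whose patches point at each other are bonded. A configuration of $N$ particles and $B$ bonds has energy $-\epsilon B-\mu N$, in units of $k_{\rm B}T$.

The dynamics is grand-canonical Monte Carlo. Each site has four independent Poisson clocks of unit rate. One proposes a removal and three propose insertions, one for each type. Proposals are accepted with the Metropolis probability. A *time-only protocol* prescribes $\epsilon(t)$ and $\mu(t)$ in advance. The letters $c$ and $C$ denote positive constants independent of $L$.

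**The polymorphs.** Suppose that every patch is bonded. Then each particle lies on two completely filled lines, and each site lies on zero or two. Let $g_i(a)\in\{0,1\}$ indicate whether the line $x_i=a$ is filled. Then
$$g_1(a)+g_2(b)+g_3(-a-b)\equiv0\pmod 2 .$$
Taking differences in $a$ and $b$ shows that the three $g_i$ are all constant or all alternating. There are eight solutions: the empty substrate, three rhombic crystals and four kagome crystals. We call the last seven *perfect*.

As representatives we take the rhombic crystal with every particle of type 3, and the kagome crystal whose lines are those with $x_i$ odd. The latter has a *hole* wherever all three coordinates are even.

With $y=e^{(2\epsilon+\mu)L^2/4}$, the equilibrium probability of a perfect kagome crystal is at most
$$\frac{4y^3}{1+4y^3+3y^4}\le\frac12,$$
because $1+3y^4\ge4y^3$. Quasistatic protocols therefore cannot produce it reliably.

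Relative to a given crystal, a particle is *correct* if the crystal has the same type at that site, and *wrong* otherwise. Wrong particles include *guests*, which sit in holes. A bond along a non-crystal line joins two wrong particles. Hence a wrong particle with three or more bonds is bonded to another wrong particle.

**Levels.** We hold $\epsilon$ fixed and switch $\mu$ among six values. *Level* $k\in\{0,\dots,5\}$ means $\mu=-(k-\tfrac12)\epsilon$. Except with probability $e^{-\epsilon/2}$ per proposal, it enforces the following rule.

> An insertion succeeds if and only if the site is empty and the new particle has at least $k$ bonds. A removal succeeds if and only if the particle has fewer than $k$ bonds.

In time $T$ the rule is violated with probability at most $4L^2Te^{-\epsilon/2}$. For polynomial $T$ this is below $L^{-2}$ if $\epsilon=C\ln L$. We therefore analyze the rule as though it were exact, using three tools.

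*Segments.* A segment is a maximal chain of bonded particles along a line, possibly of length one. If none winds around the substrate, their number is $m=2N-B$. Inserting a particle with $b$ bonds changes $m$ by $2-b$. Thus $m$ never increases at levels 2 and 3, and every insertion at level 3 lowers it.

*Speeds.* The probability that a chain of successive rings reaches a given site from distance $n$ within time $t$ is at most $6^n(4t)^n/n!$. This is below $e^{-n}$ for $n\ge200t$. For large $w$, call the clocks *typical* if each rings in every interval of length $w$, and no chain covers more than distance $wt$ in a time $t\ge1$. In a space-time region of volume $V$ this fails with probability at most $CVe^{-cw}$.

*Sweeps.* Let $f$ be an integer linear function that is constant on no line. A particle has at most two bonds to sites of lower $f$. So at level 3, with typical clocks, a site whose three higher neighbors stay empty becomes empty within time $w$ and stays empty. A region can thus be cleared one value of $f$ at a time.

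## II. Growing a defect-free crystal

For the rhombic crystal, let $P_r$ be the parallelogram $|x_1|,|x_2|\le r$, and set $r'=r+1$. For kagome, let $P_r$ be the hexagon $|x_i|\le r$ with $r$ odd, and set $r'=r+2$.

Let $X_r$ be the part of the crystal in $P_r$. Let $Y_r$ be $X_r$ together with the crystal sites just outside it that would have two bonds to it. These *tips* exist only for kagome. Two facts can be read off the geometry.

- **(P1)** Every particle of $X_r$, other than the vertices, has at least three bonds within $X_r$. At levels up to 3, $X_r$ can be lost only by erosion that spreads from its vertices.
- **(P2)** The empty sites that receive a patch from $Y_r$ are the non-vertex sites on the sides of $P_{r'}$. Each receives one patch.

**Theorem 1.** *Let $L$ be large, let $0.1L\le r\le0.49L$, and start from the empty substrate.*

*(a) For either polymorph there is a time-only protocol, with $\epsilon=C\ln L$ and duration at most $CL(\ln L)^{49}$, whose outcome is exactly one copy of $Y_r$ with probability at least $c$.*

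*(b) For each $\delta>0$ there is $c_\delta>0$ such that, for large $L$, no time-only protocol of duration below $c_\delta L$ gives a configuration containing a copy of $X_r$ with probability above $\delta$. Here $\epsilon(t)$ and $\mu(t)$ are arbitrary.*

Part (a) uses a cycle that adds exactly one layer. A short pulse at level 1 scatters nuclei along the sides, and level 2 spreads them into a layer. This creates two kinds of error. When two parts of the layer meet, the last particle is wrong half the time. Alternating levels 2 and 3 repairs such errors. More rarely, two nuclei land close together and start a wrong grain or an extra layer. A longer stay at level 3 strips these away, while enough of the new layer survives for it to be restored.

**Lemma 1.** *There are constants $r_0$ and $C_0$ with the following property. Let $r\ge r_0$ and $w=\lceil C_0\ln r\rceil$. A fixed sequence of levels 1–3, of duration at most $3w^{49}$, turns an isolated $Y_r$ into $Y_{r'}$ with probability at least $1-r^{-2}$, without placing any particle farther than $w^{42}$ from $P_r$.*

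The proof is in Sections S1 and S2.

*Proof of Theorem 1(a).* Apply level 0 for time $L^{-2}$. With probability at least $c$, exactly one particle appears.

Next apply level 1 for unit time. The particle belongs to some copy of $Y_{r_0}$, which can be built from it by insertions that each make a bond. With probability at least $c$, those clocks ring in order and no other clock on or next to that copy rings. Nothing can be inserted elsewhere.

Finally apply Lemma 1 at successive radii. For large $r_0$, the failure probabilities sum to less than $1/2$. ∎

*Proof of Theorem 1(b).* Divide the substrate into $10^4$ nearly equal parallelograms. Any copy of $P_r$ contains one of them. For each parallelogram and each of the seven perfect crystals, choose $k$ crystal sites in the parallelogram that are more than $2d$ apart, with $d\ge cL/\sqrt k$.

Compute the final state of each chosen site using only the clocks within distance $d$ of it. If the duration is below $d/200$, this gives the true state except with probability $e^{-d}$. The computed states are independent. By rotational symmetry, each has the required type with probability at most $1/3$.

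The success probability is therefore at most $7\cdot10^4\,(3^{-k}+ke^{-d})$. Choose $k$ large in terms of $\delta$. ∎

## III. Choosing between the polymorphs

**Theorem 2.** *Let $L$ be a large multiple of 6, and choose either polymorph as the target. There is a time-only protocol, with constant $\epsilon=C\ln L$ and duration at most $L^C$, that takes any initial configuration to a perfect crystal of the target with probability at least $1-1/L$.*

In terms of the order parameters of Ref. [1], the outcome has $N_6=L^2/4$ hexagons and no rhombi, or $N_4=L^2$ rhombi and no hexagons.

A time-only protocol cannot see whether an attempt at growth has succeeded. We therefore arrange that failures are erased and successes are preserved. This takes three lemmas.

**Lemma 2 (filling).** *A sequence of levels 0–3, of polynomial duration, takes the empty substrate to the perfect target with probability at least $L^{-C_1}$, for a constant $C_1$.*

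The proof is in Section S3.

**Lemma 3 (dissolving).** *Apply level 4 for time $L^4$. A perfect crystal is unchanged, and any guests in it are removed except with probability $e^{-cL}$. Every other configuration becomes empty with probability at least $c$.*

*Proof.* The first statement is immediate.

Consider three mutually adjacent empty sites. Each has empty neighbors on two different lines, so none can be refilled at level 4. A site adjacent to two of them cannot have four bonds either, so it empties permanently at its next removal ring. Continuing triangle by triangle empties the substrate in the stated time, except with probability $e^{-cL}$.

It remains to create one empty triangle. If some particle has one, two or three bonds, remove it, then a particle that was bonded to it, and then any particle on a common neighbor of the two. Otherwise the four-bond particles form one of the eight states of Section I, and all other particles are unbonded. If that state is not a crystal, any triangle can be emptied. In each case at most three allowed removals suffice. With probability at least $c$, they occur within unit time while no other nearby clock rings. ∎

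Lemma 3 cannot distinguish the two perfect polymorphs. For that we damage the crystal slightly and let the damage evolve.

**Lemma 4 (filtering).** *For either target and any $A>0$, there are a number $\kappa\ge L^{-C(A)}$ and a sequence of levels 1–5, of polynomial duration, with two properties. The perfect target ends unchanged, except with probability $\kappa L^{-A}$. A perfect crystal of the other polymorph ends with a particle having one, two or three bonds, with probability at least $\kappa$.*

*Proof.* Both filters begin with level 5 for a short time $t$. This removes each particle independently with probability $1-e^{-t}$.

*Rhombic target.* Continue with level 1 for time 3. Then apply $n$ rounds of level 3 for time $1/4$ and level 1 for time 3.

Consider a single vacancy $v$ in either crystal. All other crystal particles keep at least three bonds and are never removed.

In the rhombic crystal, a wrong particle at $v$ has two bonds and a correct one has four. Each round therefore heals the defect permanently with probability at least
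$$(1-e^{-1/4})(1-e^{-9})/3>0.07 .$$

In kagome, the two spare patches of a wrong particle at $v$ point into holes, and at level 1 each binds a guest. This state arises with probability at least $c$. At level 3, the wrong particle can leave only after both guests have left. At level 1, each missing guest is replaced at rate 2. So a round fails to restore the state with probability at most
$$4^{-3}+2e^{-6}<0.03 .$$

Choose $L^2t=0.93^n$. The rhombic crystal ends damaged only if it had at least two vacancies, or one that did not heal. This has probability at most $2\cdot0.93^{2n}$. The kagome crystal ends with a wrong particle, and hence with three-bond neighbors of it, with probability at least $\kappa=c\,(0.93\cdot0.97)^n$. The ratio of the two is at most $C(0.93/0.97)^n$, so $n=C(A)\ln L$ suffices.

*Kagome target.* Continue with level 2 for unit time. Then apply $L$ rounds of level 3 and level 2, each for unit time.

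In the rhombic crystal, consider exactly two vacancies, adjacent along a line of family 3. With probability at least $c$, both are refilled at level 2 by particles of type 1. These bond to each other and have three bonds each. Every other particle has at least three, so the defect is frozen at levels 2 and 3. We may thus take $\kappa=cL^2t^2$.

In kagome, suppose there are at most two vacancies. If two vacancies lie in one kagome triangle, let $U$ be that triangle. Otherwise, if they lie in two triangles sharing a vertex, let $U$ be those two triangles. In the remaining cases, let $U$ be the set of vacancies.

The kagome bond network has no 4-cycles, so each crystal site outside $U$ has at most one bond into $U$. The particles outside $U$ are therefore never removed.

A guest with three bonds would need three wrong particles around its hole, two of them opposite each other. No such set fits in $U$. So with probability at least $c$, a level-3 stage removes all guests and then all wrong particles. The following level-2 stage then fills $U$ correctly with probability at least $c$, because each site of $U$, except a shared vertex, has two bonds out of $U$. Once healed, the crystal stays healed.

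The kagome crystal thus ends damaged with probability at most $(L^2t)^3+e^{-cL}$. Take $t=L^{-A-5}$. ∎

*Proof of Theorem 2.* Let one *attempt* consist of dissolving, filtering, dissolving again and filling. Take $A=C_1+3$. Call a state *good* if it is the perfect target, possibly with guests.

The filling stage never removes a four-bond particle. So a good state remains good through an attempt, except with probability $\kappa L^{-A}+Ce^{-cL}$.

Any other state is emptied with probability at least $c\kappa$. If it is a perfect crystal of the other polymorph, this follows from Lemmas 4 and 3. Otherwise it follows from Lemma 3, because the filter leaves an empty substrate empty. By Lemma 2, the state then becomes good with overall probability at least $g=c\kappa L^{-C_1}$.

After $n=\lceil2g^{-1}\ln L\rceil$ attempts, the state fails to be good with probability at most
$$(1-g)^n+\frac{\kappa L^{-A}+Ce^{-cL}}{g}\le2L^{-2}.$$
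A last dissolving stage removes the guests. The total duration is polynomial, so $\epsilon=C\ln L$ adds at most $L^{-2}$ to the failure probability. ∎

## IV. Conclusions

For four-patch discs on a lattice, one control parameter and a clock suffice to obtain either polymorph without defects. This goes beyond the partial selection found numerically in Ref. [1]. It also shows that, in this model, observing the system is not needed for perfect yield. The shortest time in which a time-only protocol can grow a defect-free crystal of diameter of order $L$, with probability bounded away from zero, is $L^{1+o(1)}$.

The mechanism of selection is a difference between point defects. In the open polymorph, a misoriented particle can be held in place by guests. In the dense one, two misoriented particles can hold each other in place. Each effect gives a filter, although the two crystals have the same coordination number and energy per particle.

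The results have limits. The model omits the diffusion, rotation and vibration present in Ref. [1], so our bounds do not predict the yields of those simulations. The bond energy grows logarithmically with $L$, and the constants are far too large to serve as a laboratory recipe. Theorem 1(a) succeeds only with constant probability, and the exponent in Theorem 2 is large. We have not shown that perfect selection over the whole substrate is possible in nearly linear time.

## S1. Repairing a layer

In this section and the next we assume typical clocks near the crystal. The words *side* and *vertex* refer to $P_{r'}$, and an *outer* particle lies outside $P_{r'}$.

The *old lines* are the crystal lines that meet $P_r$. On an old line, *inward* means toward the midpoint of its chord in $P_r$. These midpoints are never disturbed. A particle away from the midpoints is *supported* if it is bonded to its inward neighbor on each old line along which it has patches.

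For each vertex we fix a sweep function $f$ that is maximal on $P_{r'}$ only at that vertex, and that decreases under inward steps nearby. Up to symmetry we take $f=x_1-x_2$, or $f=2x_1+x_2$ at an acute rhombic vertex.

A *gap* is a maximal empty stretch of a side with particles at both ends. A configuration is *$D$-ready* if:

1. All particles are correct and supported, and each outer particle is bonded to two side particles.
2. $X_r$ is complete at distances greater than $D$ from the vertices.
3. Every stretch of $D$ side sites contains a *post*, meaning a run of $w^5$ particles.
4. No gap comes within $w^5$ of a vertex.

The sequence $\mathcal R(D)$ consists of $w$ rounds of level 2 for time $Dw^2$ and level 3 for time $w^2$. It ends with level 2 for time $Dw^2$.

**Lemma S1.** *If $w^6\le D\le r/w$, then $\mathcal R(D)$ takes a $D$-ready configuration to $Y_{r'}$, except with probability $Cr2^{-w}$ in addition to that of atypical clocks. No particle appears more than one step outside $P_{r'}$.*

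*Proof. The level-2 stage.* A *flaw* is a side particle with patches along the side but not along its old line. It can be inserted at the last empty site of a gap. We check, move by move, that condition 1 persists apart from flaws and outer particles bonded to them.

- Only isolated side particles can be removed. Both neighbors of a flaw therefore stay, so a flaw is never adjacent to an empty side site or another flaw.
- An empty interior site receives patches along old lines only from inward neighbors. The inward patch of a flaw points at the support of one of its neighbors (rhombic), or at a hole that receives no other patch (kagome). Interior insertions are therefore correct and supported.
- An empty side site receives patches only along the side and from its inward neighbor. If both side neighbors are present, so is the inward neighbor. In the rhombic case it lies between their supports on an old line, and in kagome it supports one of them. So a side insertion is correct and supported unless it closes a gap, when it is a flaw with probability $1/2$. A vertex is filled correctly, after both its neighbors.
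- Away from the vertices, each side particle has one outward patch. An outer particle uses two of these, so no two outer particles are adjacent, and none has a patch along its row. No site farther out receives two patches. Near a vertex the configuration is part of $Y_{r'}$, and remains so by (P2).

The missing sites of $X_r$ fill in order of increasing $f$. The other interior sites follow, then the sides, spreading from the posts, and then the outer sites. This takes time at most $CDw$. The result is $Y_{r'}$, altered only at flaws and the outer sites next to them. The expected number of flaws is at most half the initial number of gaps.

*The level-3 stage.* Near a vertex all particles are correct and supported. A supported interior particle with an outward bond has at least three bonds. So erosion only shortens segments from their ends, and it opens no gap.

Elsewhere $X_r$ is untouched, by (P1). Outer particles have at most two bonds, so they vanish permanently within time $w$. Wrong particles then have at most two bonds, and vanish permanently within a further time $w$. After that, an unsupported side particle has at most two bonds, and no new one can be inserted.

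Conditions 1 and 2 therefore hold at the end of the stage. All gaps lie within $w^3$ of former flaws. In $w$ rounds each post loses at most $2w^4$ particles, and gaps move at most $w^4$ toward the vertices. These losses do not affect the argument above.

Let $m_0$ be the number of old lines and sides. Before a level-3 stage, $m$ is $m_0$ plus the number of flaws. Afterward it is $m_0$ plus the number of gaps. Since $m$ cannot increase, the expected number of gaps at least halves in each round, if we stop counting when the clocks first behave atypically. After $w$ rounds there are no gaps, except with probability $Cr2^{-w}$. The final stage then gives $Y_{r'}$. ∎

## S2. The growth cycle

We prove Lemma 1. Set $p=w^{-30}$ and $D=w/p=w^{31}$. The cycle is:

1. level 1 for time $p$ (the *pulse*);
2. level 2 for time $w^6$;
3. $\mathcal R(D)$;
4. level 3 for time $Dw^{12}$ (the *erosion*);
5. $\mathcal R(Dw^{15})$.

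Its duration is at most $3w^{49}$. Each exceptional event discarded below has probability at most $r^Ce^{-cw}$. Their total is below $r^{-2}$ if $C_0$ is large.

**Nuclei.** A *mark* is a ring of an insertion clock, during the pulse, within $2w$ of the boundary of $P_r$. No other ring in the pulse can insert a particle. A mark is *isolated* if it is farther than $w^8$ from all other marks and from the vertices.

Consider a copy of the process, driven by the same clocks, in which non-isolated marks are ignored. By (P2), an isolated mark inserts at most one particle, on a side and with one bond. If that particle is wrong, no empty site receives two patches, and it evaporates in stage 2. If it is correct, it gains a neighbor before evaporating with probability $2/3$. It then grows into a run of at least $w^5$ particles. Different runs do not meet during stage 2.

Divide a stretch of $D$ side sites into intervals of length $4w^8$. Each independently contains such a run with probability at least $cw^8p$. So the stretch lacks a post with probability at most $e^{-cDp}=e^{-cw}$. The copy is thus $D$-ready after stage 2, and equals $Y_{r'}$ after stage 3.

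Now cut the boundary layer into pieces of length $w^8$. Call a piece *bad* if it contains a vertex or a non-isolated mark. Away from the vertices a piece is bad with probability at most $Cw^{18}p^2$, and only nearby pieces are dependent. A stretch of length $Dw^{15}$ has on average at most $Cw^{26}p\ll1$ such bad pieces. We may therefore assume that every such stretch has at most $w$ bad pieces.

By the speed bound, the true configuration after stage 3 equals $Y_{r'}$ at distances greater than $Dw^5$ from the bad pieces. We must show that the erosion removes whatever is near them.

**Few insertions occur during erosion.** Fix a ball of radius $Dw^{13}$. Its history through stage 4 is unchanged if we ignore all marks farther than $3Dw^{13}$ from its center. The expected number of remaining marks is at most $CDw^{14}p=Cw^{15}$, so we may assume that there are at most $w^{16}$.

In this modified process, $m$ starts at the number of old lines, and by (P1) it never falls below that number. Each mark raises $m$ by at most one, no later move raises it, and each level-3 insertion lowers it. Hence at most $w^{16}$ insertions occur in the ball during the erosion.

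**Errors stay confined.** Call a particle *stray* if it is wrong, outer or unsupported. After time $w$ of erosion, the outer tips away from bad pieces have gone. New strays can arise in only two ways.

First, a stray can be inserted. It has at least three bonds, so it has bonds on both its lines, and two opposite bonds on one of them. If it is wrong, it is bonded to a wrong particle. If it is outer, one of the two opposite neighbors is outer, by convexity. If it is unsupported on an old line, its outward neighbor on that line was already stray. In every case it is adjacent to an existing stray.

Second, a removal can leave an outward neighbor unsupported. If the removed particle was not stray, it was a side particle, and that neighbor was already outer. So removals only pass the property outward from existing strays.

Set $t_1=Dw^9$. Until time $t_1$, $X_r$ is intact at distances greater than $2Dw^{10}$ from the vertices. Where it is intact, strays can advance by at most $3w^{16}$. Until time $t_1$, all strays therefore lie either within $4Dw^{10}$ of a vertex, or in disjoint, well-separated *zones* of diameter at most $Dw^7$. Each zone lies along a single side, over intact $X_r$.

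**Zones are cleaned by time $t_1$.** Choose a sweep function that increases on the two outward steps from the side and on one step along it. The sweep removes all outer particles of a zone permanently, in time $CDw^8$.

In the rhombic case, a wrong side particle now has at most two bonds and is removed permanently.

In kagome, a row of alternating tip sites and holes lies between $X_r$ and the side. Each tip site is adjacent to its own pair of side sites. Since there are at most $w^{16}$ insertions, within time $Cw^{17}$ we find an interval $[\tau-3w,\tau]$ with no insertion near the zone. Take a stretch of the side that covers the zone with a margin and consists of whole pairs. There are two cases.

*Two adjacent sites of the stretch are empty at time $\tau$.* With no outer particles, a side insertion needs both side neighbors. So these vacancies are permanent, and they spread through the zone in time $CDw^8$. Guests then have at most two bonds and vanish permanently. Wrong tips follow.

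*No two adjacent sites of the stretch are empty at time $\tau$.* Then the stretch was full at time $\tau-w$, since the neighbors of an empty site would have been removed by time $\tau$. So at time $\tau-2w$ each of its particles had three bonds, including an inward one.

We count the outward patches of the intermediate row at time $\tau-2w$. A correct tip supplies two, and any other tip site supplies at most one. A guest present at that time had three bonds at time $\tau-3w$. It therefore lies between two tip sites that are not correct, and it supplies one patch.

If any tip site were not correct, there would be fewer guests than such sites, and so too few patches for the side. Hence all tips are correct. It follows that there are no guests, and that all side particles are correct.

In every case, the zone has no wrong or outer particles after time $CDw^8$. Unsupported side particles then disappear within time $w$. No strays remain in the zone.

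**Vertices are cleaned.** At time $t_1$, the strays near a vertex $V$ satisfy $f\ge f(V)-CDw^{10}$. Removals pass the stray property only to larger $f$. Each of the at most $w^{16}$ insertions lowers the minimum of $f$ over strays by at most 2. A bound of the same form therefore holds throughout the erosion.

No particle has $f>f(V)+CDw^{10}$. A sweep permanently empties this whole range of $f$ in time $CDw^{11}$, before the erosion ends.

After the erosion there are no strays, and no side particles near the vertices. Inside $P_{r'}$, the configuration agrees with $X_{r'}$ at distances greater than $2Dw^{13}$ from the bad pieces. A stretch of length $Dw^{15}$ has at most $w$ bad pieces, so it still contains a post. The configuration is $Dw^{15}$-ready, and Lemma S1 completes the cycle. No particle has appeared farther than $CDw^{10}<w^{42}$ from $P_r$. ∎

**A narrow cycle.** For $r$ of order $L$, we can instead take $p=L^{-3/4}$ and $D=w/p$, and run only stages 1–3. With probability at least $1-L^{-1/3}$ all marks are isolated, so the process coincides with the copy above. It then gives $Y_{r'}$ without placing any particle more than one step outside $P_{r'}$.

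## S3. Closing the seams

We prove Lemma 2. The substrate is tiled by one rhombic cell $P_{L/2}$. It is also tiled by three hexagons $|x_i|\le n$ with $n=L/3$, centered on the lattice generated by $(2n,-n,-n)$ and $(-n,2n,-n)$. Since $n$ is even, these centers are holes of a single kagome crystal.

Seed the center of each cell as in Theorem 1(a). Prescribing the positions costs a factor $cL^{-6}$ in probability. Apply Lemma 1 until the crystals are about $(\ln L)^{51}$ from the cell boundaries. Then apply narrow cycles until each radius is three less than that of its cell. Facing sides are always separated by at least five rows, so the crystals evolve independently.

Next apply level 0 for time $L^{-2}$. Any prescribed bounded set of insertions, and no other, occurs with probability at least $L^{-C}$. We use this to fill the junctions between cells. What remains is the target minus a bounded number of separate *slots*, each five rows wide. We choose the slot ends to be flat in the rhombic case, and of the form A below for kagome. Level 3 then removes the tips on the slot walls, and every remaining particle has at least three bonds.

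Call an empty site *bridged* if both its neighbors on a crystal line are present. In a correct configuration, every wrong insertion at level 2, and every insertion at level 3, requires a bridged site. Until one appears, insertions only extend existing segments. In a long slot, a bridged site is therefore the last vacancy on a line crossing the slot. The *order* of a slot end is the least number of level-2 insertions that creates one.

**Rhombic ends.** These have order 4. Four sites of the end row must be filled, and the fifth then has three bonds. Filling it advances the end by one row.

**Kagome ends.** Use coordinates $(x_1,u)$, where $u=x_2-x_3$ and the slot occupies $|x_1|\le2$. Its crystal sites are $(\pm1,\text{odd})$, $(\pm2,4k)$ and $(0,4k+2)$.

Form A has exactly the sites with $u\le0$ filled. Form B has in addition the five sites
$$(1,1),\quad(0,2),\quad(-1,3),\quad(-2,4),\quad(-1,1),$$
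or their mirror images under $x_1\to-x_1$. The first four complete a crossing line. In both forms every particle has at least three bonds.

In form A, the first two crossing lines have four vacancies each, and the others have five. Any three of $(1,1),(0,2),(-1,3),(-2,4)$ include $(0,2)$ or $(-1,3)$. Each of these needs a further particle off the line to obtain two bonds. The same holds on later lines, so the order is at least 4.

Order 4 is attained, for example, by inserting $(1,1),(-1,1),(0,2),(-1,3)$. If four insertions bridge the line, the extra particle must be $(-1,1)$. The other candidates, $(1,3)$ and $(-1,5)$, need yet another particle off the line. The bridged site then has at least three bonds, and filling it gives form B.

In form B, one crossing line has just the two vacancies $(1,3)$ and $(2,4)$, and all other unfinished crossing lines have at least four. Either site can be inserted, after which the other has three bonds. So the order is 1, and the result is form A advanced by 4 in $u$.

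**Advancing the ends.** Apply $L^{50}$ rounds of level 2 for time $t=L^{-12}$ and level 3 for time $L$. Let $j\in\{1,4\}$ be the smallest order among the current ends.

Suppose that at most $j$ insertion clocks ring during the level-2 part of a round. Then all insertions are correct. At level 3, either a bridged site is filled and one end advances, or the new particles peel off and the configuration is restored. The exception has probability $e^{-cL}$.

An advance has probability at least $ct^j$ per round. More than $j$ rings have probability at most $(3L^2t)^{j+1}$. So the chance that excess rings precede the next advance is at most $CL^{10}t=CL^{-2}$. At most $CL$ advances are needed, and their expected total time is at most $CL^{49}$ rounds.

When a slot becomes shorter than 40 sites, we require the next level-2 stage to fill it correctly and do nothing else. Such a sequence of insertions exists, starting from one end. It has bounded length, so its probability is at least $ct^C$. This requirement arises once per slot.

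Multiplying these bounds, the perfect target is reached with probability at least $L^{-C_1}$. Any remaining rounds leave it unchanged. ∎
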